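\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bz}{\mathbf{0}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[A short nonexistence proof]{A short proof of the nonexistence of multi-dimensional Euler-Poisson solitary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bae and Kawagoe proved that the Euler-Poisson system for ions has no irrotational, integrable solitary waves in two or three dimensions. We give a short proof of their theorem. It rests on an elementary fact: integrable divergence-free fields and integrable curl-free fields have mean zero, and, if bounded, are orthogonal to each other. Applied to the mass flux and the velocity, this shows that the kinetic energy of the wave is a non-negative multiple of its excess mass. Applied to the momentum flux, it shows that the excess mass is non-positive. The argument works in every dimension $n\ge2$. It also covers the two-species system, including moving waves in the pressureless case.
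\end{abstract}

\maketitle

\section{Introduction}

Ions in an electrostatic plasma with Boltzmann electrons are modeled by the Euler-Poisson system
\begin{equation}\label{EP}
\left\{
\begin{array}{l}
\partial_t\rho+\nabla\cdot(\rho\bu)=0,\\
\rho\left(\partial_t\bu+(\bu\cdot\nabla)\bu\right)+\nabla p(\rho)=-\rho\nabla\phi, \qquad (\bx\in\R^n,\ t>0),\\
-\Delta\phi=\rho-e^\phi.
\end{array}
\right.
\end{equation}
The unknowns are the ion density $\rho>0$, the ion velocity $\bu\in\R^n$ and the electric potential $\phi$. The pressure is $p(\rho)=K\rho^\gamma$ with $K\ge0$ and $\gamma\ge1$.

On the line, \eqref{EP} has supersonic solitary waves \cite{Cor}. Their linear stability is studied in \cite{BKw}, and their stability under transverse perturbations in \cite{RS}. Waves localized in every direction are a different matter. The long wave model for \eqref{EP} is the KP-II equation, which has no such waves \cite{BS}, and small irrotational solutions of \eqref{EP} in $\R^3$ disperse \cite{GP}.

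In the frame moving with it, a traveling wave solves
\begin{subequations}\label{S}
\begin{align}
&\nabla\cdot(\rho\bu)=0,\label{S1}\\
&\rho(\bu\cdot\nabla)\bu+\nabla p(\rho)+\rho\nabla\phi=\bz,\label{S2}\\
&\Delta\phi=e^\phi-\rho,\label{S3}\\
&(\rho,\bu,\phi)\to(1,\bc,0)\quad\text{as }|\bx|\to\infty,\label{S4}
\end{align}
\end{subequations}
where $\bc\in\R^n$ is a constant. By a classical solution we mean one with $\rho>0$, $\rho,\bu\in C^1$ and $\phi\in C^2$. The following result is the main theorem of Bae and Kawagoe \cite[Theorem 1.1]{BK}, who state it for $n=2,3$.

\begin{theorem}\label{Main}
Let $n\ge2$, $K\ge0$, $\gamma\ge1$ and $\bc\in\R^n$. Let $(\rho,\bu,\phi)$ be a classical solution of \eqref{S} such that $\rho-1,\bu-\bc,\phi\in L^1(\R^n)$ and $\partial_ju_k=\partial_ku_j$ for all $j,k$. Then $(\rho,\bu,\phi)\equiv(1,\bc,0)$.
\end{theorem}

The purpose of this note is to simplify the proof. The argument of \cite{BK}, the only earlier one that we know, starts from a list of eight integral identities obtained with cut-off functions. Using Bernoulli's law and the multipliers $\bx\cdot\bu$ and $\bx\cdot\nabla\rho$, it then derives two Pohozaev identities for the energy. These give contradictory signs for the excess mass
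\[
M:=\int(\rho-1)
\]
of a nontrivial wave when $\bc\ne\bz$, and the case $\bc=\bz$ is treated separately. Here and below, integrals without limits are taken over $\R^n$.

Our proof runs as follows. The mass flux $\rho\bu-\bc$ is divergence-free and $\bu-\bc$ is curl-free. These two facts alone imply
\begin{equation}\label{I1}
\int\rho|\bu-\bc|^2=|\bc|^2M.
\end{equation}
The momentum flux is also divergence-free, so its trace has integral zero. This reads
\begin{equation}\label{I2}
M+\int\big(p(\rho)-p(1)\big)=-\frac{n-2}{2n}\int|\nabla\phi|^2.
\end{equation}
By the convexity of $p$, \eqref{I2} gives $M\le0$, and then \eqref{I1} gives $\bu\equiv\bc$. The maximum principle does the rest. No cut-off function, scaling multiplier or potential energy is needed, and all values of $\bc$, $K$ and $\gamma$ are treated at once.

The idea of bounding $M$ from both sides is due to \cite{BK}. The identities \eqref{quasi} and \eqref{orth} below appear there in equivalent forms, as does \eqref{I2}, which is reached at the end of that proof. What is new here is the use of \eqref{I1}, which removes the energy identities from the argument, and the direct derivation of \eqref{I2}. The tools are classical. The vanishing of the integral of a divergence-free stress tensor goes back to von Laue \cite{La}. Chae \cite{Ch1} used the integral of the momentum flux to prove Liouville theorems for incompressible fluids, and he mentions a Fourier variant due to Constantin; see also \cite{Ch2} for Euler-Poisson flows with integrable density. Gravejat \cite{Gr} excluded supersonic Gross-Pitaevskii waves by examining Fourier transforms near the origin.

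Section 2 contains the complete proof of Theorem \ref{Main}, and Section 3 treats the two-species system. As in \cite{BK}, we need both irrotationality and the $L^1$ hypothesis. We do not know whether $L^1$ can be replaced by $L^2$.

\section{Proof of Theorem \ref{Main}}

We write $\hat f(\xi)=\int e^{-i\bx\cdot\xi}f(\bx)\,d\bx$. For $f\in L^1$, this function is continuous and $\hat f(0)=\int f$. The standard basis of $\R^n$ is $\be_1,\dots,\be_n$.

\begin{lemma}\label{Lem1}
Let $n\ge2$, and let $\bF,\bG\in C^1\cap L^1$ be vector fields on $\R^n$ with $\nabla\cdot\bF=0$ and $\partial_jG_k=\partial_kG_j$ for all $j,k$. Then $\int\bF=\int\bG=\bz$. If $\bF$ and $\bG$ are bounded, then also $\int\bF\cdot\bG=0$.
\end{lemma}

\begin{proof}
We have $\xi\cdot\hat\bF(\xi)=0$ and $\xi_j\hat G_k(\xi)=\xi_k\hat G_j(\xi)$ as distributions, and hence everywhere by continuity. For $t\ne0$ this gives $\hat F_j(t\be_j)=0$, and $\hat G_k(t\be_j)=0$ whenever $j\ne k$. Letting $t\to0$ yields $\hat\bF(0)=\bz$ and, as $n\ge2$, $\hat\bG(0)=\bz$.

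For $\xi\ne0$, the vector $\hat\bG(\xi)$ is a complex multiple of $\xi$, so $\hat\bF(\xi)\cdot\overline{\hat\bG(\xi)}=0$. Since $L^1\cap L^\infty\subset L^2$, the last claim follows from Plancherel's theorem.
\end{proof}

\begin{lemma}\label{Lem2}
Under the hypotheses of Theorem \ref{Main}, we have $\nabla\phi\in L^2$, and \eqref{I1} and \eqref{I2} hold.
\end{lemma}

\begin{proof}
Put $\bv:=\bu-\bc$ and $\bmm:=\rho\bu-\bc=\rho\bv+(\rho-1)\bc$. By continuity and \eqref{S4}, the functions $\rho-1$, $\bv$, $\phi$ are bounded, so they lie in $L^1\cap L^\infty$. Hence so do $\bmm$, $p(\rho)-p(1)$, $e^\phi-1$ and $\Delta\phi=e^\phi-\rho$.

Now use $\widehat{\Delta\phi}=-|\xi|^2\hat\phi$. Since $\phi,\Delta\phi\in L^2$, it shows that $|\xi|^2|\hat\phi|^2$ is integrable, so $\nabla\phi\in L^2$. At $\xi=0$ it gives $\int\Delta\phi=0$, that is,
\begin{equation}\label{quasi}
\int(e^\phi-1)=M.
\end{equation}

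By \eqref{S1} and irrotationality, Lemma \ref{Lem1} applies to $(\bF,\bG)=(\bmm,\bv)$. Thus $\int\bmm=\bz$ and
\begin{equation}\label{orth}
\int\bv=\bz,\qquad \int\rho\bu\cdot\bv=\int\bmm\cdot\bv+\bc\cdot\int\bv=0.
\end{equation}
We obtain \eqref{I1} by integrating the identity
\[
\rho|\bv|^2=\rho\bu\cdot\bv-\bc\cdot\rho\bv=\rho\bu\cdot\bv-\bc\cdot\bmm+|\bc|^2(\rho-1).
\]

Next, consider the flux of the $j$-th component of momentum,
\[
\bT_j:=v_j\,\rho\bu+\Big(p(\rho)-p(1)+e^\phi-1+\tfrac12|\nabla\phi|^2\Big)\be_j-\partial_j\phi\,\nabla\phi\ \in C^1\cap L^1.
\]
By \eqref{S1}, and then by \eqref{S3} and \eqref{S2},
\[
\nabla\cdot\bT_j=\rho\bu\cdot\nabla u_j+\partial_jp(\rho)+(e^\phi-\Delta\phi)\,\partial_j\phi=0.
\]
Lemma \ref{Lem1} gives $\int\bT_j=\bz$, and therefore
\[
0=\sum_{j=1}^n\int\bT_j\cdot\be_j=\int\rho\bu\cdot\bv+n\int\big(p(\rho)-p(1)+e^\phi-1\big)+\frac{n-2}{2}\int|\nabla\phi|^2.
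\]
In view of \eqref{quasi} and \eqref{orth}, this is \eqref{I2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Since $p$ is convex, $p(\rho)-p(1)\ge p'(1)(\rho-1)$. So \eqref{I2} gives $(1+p'(1))M\le0$, and $M\le0$ because $p'(1)\ge0$. By \eqref{I1}, $\bu\equiv\bc$.

Equations \eqref{S2} and \eqref{S4} now give
\[
\phi=-\int_1^\rho\frac{p'(s)}{s}\,ds,\qquad\text{where } p'\ge0.
\]
Wherever $\phi>0$, we thus have $\rho<1<e^\phi$, and so $\Delta\phi>0$ by \eqref{S3}. Hence $\phi$ has no positive maximum. In the same way, $\Delta\phi<0$ wherever $\phi<0$, so $\phi$ has no negative minimum. As $\phi\to0$ at infinity, $\phi\equiv0$. Finally, \eqref{S3} gives $\rho\equiv1$.
\end{proof}

\begin{remark}
The proof applies without change to any convex, non-decreasing pressure $p\in C^1(0,\infty)$.
\end{remark}

\section{Nonexistence for the two-species system}

This section is not needed for Theorem \ref{Main}. When the electrons are treated as a second fluid, an irrotational traveling wave satisfies, for $\alpha=i,e$,
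\begin{subequations}\label{T}
\begin{align}
&\nabla\cdot(\rho_\alpha\bu_\alpha)=0,\qquad \partial_ju_{\alpha,k}=\partial_ku_{\alpha,j}\quad(1\le j,k\le n),\label{T1}\\
&\kappa_\alpha\phi=\frac{\eta_\alpha}{2}\big(|\bc_\alpha|^2-|\bu_\alpha|^2\big)-\int_1^{\rho_\alpha}\frac{p_\alpha'(s)}{s}\,ds,\label{T2}\\
&\Delta\phi=\rho_e-\rho_i,\label{T3}\\
&(\rho_\alpha,\bu_\alpha,\phi)\to(1,\bc_\alpha,0)\quad\text{as }|\bx|\to\infty.\label{T4}
\end{align}
\end{subequations}
The charges are $\kappa_i=1$ and $\kappa_e=-1$, and the masses are $\eta_i=1$ and $\eta_e\ge0$. The pressures are $p_\alpha(s)=K_\alpha s^{\gamma_\alpha}$ with $K_\alpha\ge0$ and $\gamma_\alpha\ge1$.

\begin{theorem}\label{Main2}
Let $n\ge2$, and assume one of the following:
\begin{enumerate}
\item[(a)] $(K_i,K_e)\ne(0,0)$;
\item[(b)] $K_i=K_e=0$ and $|\bc_i|^2+\eta_e|\bc_e|^2>0$.
\end{enumerate}
Then every classical solution of \eqref{T} with $\rho_\alpha-1,\bu_\alpha-\bc_\alpha,\phi\in L^1(\R^n)$ for $\alpha=i,e$ is constant.
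\end{theorem}

For $n=2,3$, case (a) is \cite[Theorem 3.1]{BK}, and case (b) is not covered by that theorem. Some condition on the velocities is necessary in (b). Indeed, if $\bc_i=\bc_e=\bz$, one may take $\bu_\alpha=\bz$, $\phi=0$ and any common density profile $\rho_i=\rho_e$.

\begin{proof}[Proof of Theorem \ref{Main2}]
Put $\bv_\alpha:=\bu_\alpha-\bc_\alpha$. As in the proof of Lemma \ref{Lem2}, $\nabla\phi\in L^2$ and $\int\Delta\phi=0$, so the two species have the same excess mass $M$. The derivation of \eqref{orth} and \eqref{I1} used only the equations \eqref{T1}, together with boundedness and integrability. Hence
\begin{equation}\label{J}
\int\bv_\alpha=\bz,\qquad\int\rho_\alpha\bu_\alpha\cdot\bv_\alpha=0,\qquad\int\rho_\alpha|\bv_\alpha|^2=|\bc_\alpha|^2M.
\end{equation}

Assume (a). Differentiating \eqref{T2} and using irrotationality, we get
\[
\eta_\alpha\rho_\alpha\bu_\alpha\cdot\nabla u_{\alpha,j}+\partial_jp_\alpha(\rho_\alpha)+\kappa_\alpha\rho_\alpha\partial_j\phi=0.
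\]
With \eqref{T1} and \eqref{T3}, this shows that the integrable fields
\[
\bT_j:=\sum_{\alpha}\Big(\eta_\alpha v_{\alpha,j}\,\rho_\alpha\bu_\alpha+\big(p_\alpha(\rho_\alpha)-p_\alpha(1)\big)\be_j\Big)+\tfrac12|\nabla\phi|^2\be_j-\partial_j\phi\,\nabla\phi
\]
are divergence-free. Thus $\sum_j\int\bT_j\cdot\be_j=0$ by Lemma \ref{Lem1}. Convexity and \eqref{J} then give
\[
(K_i\gamma_i+K_e\gamma_e)M\le\sum_\alpha\int\big(p_\alpha(\rho_\alpha)-p_\alpha(1)\big)=-\frac{n-2}{2n}\int|\nabla\phi|^2\le0.
\]
So $M\le0$, and $\bv_i=\bv_e=\bz$ by \eqref{J}. Now \eqref{T2} shows that $\rho_i<1<\rho_e$ wherever $\phi>0$, and that $\rho_e<1<\rho_i$ wherever $\phi<0$. By \eqref{T3} and \eqref{T4}, the maximum principle gives $\phi\equiv0$, and hence $\rho_i=\rho_e$. Equation \eqref{T2} for a species with $K_\alpha>0$ shows that this common density is $1$.

Assume (b). Then \eqref{T2} reads $\kappa_\alpha\phi=-\eta_\alpha\big(\bc_\alpha\cdot\bv_\alpha+\frac12|\bv_\alpha|^2\big)$. Summing over $\alpha$ and integrating, we obtain $\sum_\alpha\eta_\alpha\int|\bv_\alpha|^2=0$ from \eqref{J}. In particular $\bv_i=\bz$, so $\phi\equiv0$ and $\rho_i=\rho_e$. Choose $\alpha$ with $\eta_\alpha|\bc_\alpha|^2>0$. Then $\bv_\alpha=\bz$, and \eqref{T1} becomes $\bc_\alpha\cdot\nabla\rho_\alpha=0$. By \eqref{T4}, $\rho_i=\rho_e\equiv1$. Hence $M=0$, and \eqref{J} gives $\bv_e=\bz$ as well.
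\end{proof}

\begin{thebibliography}{10}

\bibitem{BK} J. Bae and D. Kawagoe, \emph{Nonexistence of multi-dimensional solitary waves for the Euler-Poisson system}, Phys. D \textbf{470} (2024), Paper No. 134347. Our references are to the version arXiv:2308.03410.

\bibitem{BKw} J. Bae and B. Kwon, \emph{Linear stability of solitary waves for the isothermal Euler-Poisson system}, Arch. Ration. Mech. Anal. \textbf{243} (2022), 257--327.

\bibitem{BS} A. de Bouard and J.-C. Saut, \emph{Solitary waves of generalized Kadomtsev-Petviashvili equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{14} (1997), 211--236.

\bibitem{Ch1} D. Chae, \emph{Liouville type of theorems for the Euler and the Navier-Stokes equations}, arXiv:0809.0743.

\bibitem{Ch2} D. Chae, \emph{On the nonexistence of global weak solutions to the Navier-Stokes-Poisson equations in $\R^N$}, arXiv:0902.1153.

\bibitem{Cor} S. Cordier, P. Degond, P. Markowich and C. Schmeiser, \emph{Travelling wave analysis of an isothermal Euler-Poisson model}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{5} (1996), 599--643.

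\bibitem{Gr} P. Gravejat, \emph{A non-existence result for supersonic travelling waves in the Gross-Pitaevskii equation}, Comm. Math. Phys. \textbf{243} (2003), 93--103.

\bibitem{GP} Y. Guo and B. Pausader, \emph{Global smooth ion dynamics in the Euler-Poisson system}, Comm. Math. Phys. \textbf{303} (2011), 89--125.

\bibitem{La} M. von Laue, \emph{Zur Dynamik der Relativit\"atstheorie}, Ann. Phys. (4) \textbf{35} (1911), 524--542.

\bibitem{RS} F. Rousset and C. Sun, \emph{Transverse asymptotic stability of line solitary waves for the ionic Euler-Poisson system}, arXiv:2507.23572.

\end{thebibliography}

\end{document}
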